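\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remain}{Theorem~\ref{thm:main} (restated)}
\newtheorem*{restructure}{Theorem~\ref{thm:structure} (restated)}
\newtheorem*{reexact}{Theorem~\ref{thm:exact} (restated)}

\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mfvs}{\mathsf{mfvs}}
\newcommand{\tw}{\widetilde w}

\title{A short proof of the deterministic $(2+\e)$-approximation\\
for directed feedback vertex sets in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghorbani and Mnich, and independently Li and Wu, recently showed that
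node-weighted \textsc{Directed Feedback Vertex Set} in tournaments has a
deterministic polynomial-time $(2+\e)$-approximation for every fixed $\e>0$.
Modak and Saurabh have since reached factor~$2$ by a longer argument.

We give a short, self-contained proof of the $(2+\e)$ theorem. It rests on one
observation: if no $2k+1$ nodes of a tournament require $k$ deletions, then the
common out-neighborhood of any transitive set is already that of at most $k$ of
its nodes. The obvious recursion for a heaviest transitive set therefore has
only $O(n^k)$ subproblems. This replaces the structure theory behind the earlier
$(2+\e)$-approximations, and lowers their run time from $n^{2^{O(1/\e)}}$ to
$n^{O(1/\e)}$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

\textsc{Vertex Cover} is easy to approximate within factor~$2$, and
\textsc{3-Hitting Set} within factor~$3$. Between these two problems lies
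\textsc{Directed Feedback Vertex Set} in tournaments. Its input is a tournament
$T$ on $n$ nodes with weights $w:V(T)\to\mathbb Q_{\ge0}$, and it asks for a
lightest \emph{feedback vertex set}, that is, a node set meeting all directed
cycles. We write $\mfvs(T,w)$ for the optimum weight. It suffices to meet the
directed triangles, so factor~$3$ is immediate. On the other hand, the problem
is at least as hard to approximate as \textsc{Vertex Cover}~\cite{Speckenmeyer},
so the Unique Games Conjecture makes every constant factor below~$2$
$\mathsf{NP}$-hard~\cite{KR}. Table~\ref{tab:history} shows how the gap was
closed.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Reference & factor & run time & type\\
\midrule
Cai, Deng and Zang~\cite{CDZ} & $5/2$ & $n^{O(1)}$ & deterministic\\
Mnich et al.~\cite{MVV}; Aprile et al.~\cite{ADFH} & $7/3$ & $n^{O(1)}$ & deterministic\\
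Lokshtanov et al.~\cite{LMMPPS} & $2$ & $n^{O(1)}$ & randomized\\
 & $2$ & $n^{O(\log n)}$ & deterministic\\
Ghorbani and Mnich~\cite{GMa} & $9/4$ & $n^{O(1)}$ & deterministic\\
Ghorbani and Mnich~\cite{GMb}; Li and Wu~\cite{LW} & $2+\e$ & $n^{2^{O(1/\e)}}$ & deterministic\\
Modak and Saurabh~\cite{MS} & $2$ & $n^{O(1)}$ & deterministic\\
\emph{This paper} & $2+\e$ & $n^{O(1/\e)}$ & deterministic\\
\bottomrule
\end{tabular}
\caption{Known guarantees for feedback vertex sets in tournaments.}
\label{tab:history}
\end{table}

\subsection{Our contributions}

We give a new proof of the main theorem of Ghorbani and Mnich~\cite{GMb}, with
an exponent that is linear rather than exponential in $1/\e$.

\begin{theorem}
\label{thm:main}
For every fixed $\e>0$, node-weighted \textsc{Directed Feedback Vertex Set} in
tournaments has a deterministic $(2+\e)$-approximation algorithm with run time
$O(n^{2\lceil1/\e\rceil+1})$.
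\end{theorem}

The proof uses no outside results. As in~\cite{GMb}, the theorem carries over to
\emph{quasi-transitive} digraphs, in which distinct nodes $x,y$ are adjacent
whenever there is a path $x\to z\to y$.

\begin{corollary}
\label{cor:quasi}
For every fixed $\e>0$, factor $2+\e$ can also be achieved in deterministic
polynomial time on node-weighted quasi-transitive digraphs.
\end{corollary}

\subsection{Our methodology}

Let $\T_{2k+1}$ consist of the tournaments on $2k+1$ nodes in which every
feedback vertex set has at least $k$ nodes. A tournament with no subtournament
in this family is \emph{$\T_{2k+1}$-free}. We keep the outer frame
of~\cite{GMb}: a standard local-ratio step disposes of the members of
$\T_{2k+1}$ at ratio $2+1/k$, and the remaining instance is solved exactly. The
difficulty lies in the exact algorithm, and that is the part we replace.

Call a node set \emph{transitive} if it induces an acyclic subtournament. If a
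transitive set is built from its first node to its last, then all that matters
about the part $X$ chosen so far, apart from its weight, is which nodes may come
next. These form the \emph{common out-neighborhood}
\[
  C(X)=\{v\in V(T): x\to v\text{ for all }x\in X\},
  \qquad\text{with } C(\emptyset)=V(T).
\]
Our key observation is that there are few such sets.

\begin{theorem}
\label{thm:structure}
In a $\T_{2k+1}$-free tournament, every transitive set $X$ has a subset $Y$ with
$|Y|\le k$ and $C(Y)=C(X)$.
\end{theorem}

Exhaustive search thus becomes polynomial as soon as it stores its answers.

\begin{theorem}
\label{thm:exact}
For fixed $k\ge1$, a minimum-weight feedback vertex set of a $\T_{2k+1}$-free
tournament can be found in time $O(n^{k+2})$.
\end{theorem}

\subsection{Related work}

Both earlier $(2+\e)$-approximations~\cite{GMb,LW} work with the graph $H(T)$ of
arcs that lie in directed triangles, and both import two theorems about it
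from~\cite{GMa}. The first says that $H(T)$ is a cocomparability graph, and hence
perfect. The second says that a transitive clique of $H(T)$ on $2^{k-1}+1$ nodes
forces a member of $\T_{2k+1}$. They go on to bound the clique number of $H(T)$,
color it, prove that in-neighborhoods meet the color classes in prefixes, and run
a dynamic program with one coordinate per color.

Theorem~\ref{thm:structure} takes the place of the two imported theorems, the
clique bound, the coloring and the prefix property. Its closest relative is the
second imported theorem, which also obtains a member of $\T_{2k+1}$ from a
transitive set whose arcs lie in triangles. In our setting minimality supplies
the triangles directly, and $k+1$ transitive nodes are enough.

The theorem of Modak and Saurabh~\cite{MS} is stronger than what we prove. Its
proof analyzes the degree order of a tournament, recurses over several kinds of
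candidate deletions and cuts, bounds their number through VC-dimension and
Haussler's packing lemma, and then treats weights in a further step.

The general tools used below are known. Passing to a minimal set with a given
neighborhood and examining its private neighbors is how Belmonte and
Vatshelle~\cite{BV} count neighborhoods across a cut with no large induced
matching. Recursing on an end node of a transitive set is the recurrence
of~\cite{GMb}, which we apply to node sets rather than to vectors of prefixes.
The local-ratio technique is due to Bar-Yehuda and Even~\cite{BE}. It was applied
to $\T_5$ in~\cite{CDZ}, and to $\T_{2k+1}$ in~\cite{GMb,LW}.

\medskip\noindent\textbf{Organization.}
Sections~\ref{sec:structure}, \ref{sec:dp} and~\ref{sec:approx} prove
Theorems~\ref{thm:structure}, \ref{thm:exact} and~\ref{thm:main}, respectively,
and Corollary~\ref{cor:quasi} closes Section~\ref{sec:approx}.
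Section~\ref{sec:conclusion} gives a speed-up and a limitation of the method.

\section{Common out-neighborhoods in tournaments}
\label{sec:structure}

We write $T[S]$ for the subtournament induced by $S$, and $N^+(v)$ for the set of
out-neighbors of $v$. The nodes of a transitive set can be ordered so that all
arcs between them point forward.

\begin{restructure}
Let $k\ge1$, and let $X$ be a transitive set in a $\T_{2k+1}$-free
tournament~$T$. Then $C(X)=C(Y)$ for some $Y\subseteq X$ with $|Y|\le k$.
\end{restructure}

\begin{proof}
Let $Y\subseteq X$ be inclusion-minimal with $C(Y)=C(X)$. Suppose that $Y$
contains $k+1$ nodes $y_1,\dots,y_{k+1}$, numbered so that $y_i\to y_j$ for
$i<j$. By minimality, for each $i\le k$ there is a node
\[
  z_i\in C(Y\setminus\{y_i\})\setminus C(Y).
\]
Every node of $Y\setminus\{y_i\}$ has an arc to $z_i$, and $z_i\ne y_i$ because
$y_i\to y_{k+1}\to z_i$. So $z_i\notin Y$. Since $z_i\notin C(Y)$, it follows
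that $z_i$ has exactly one out-neighbor in $Y$, namely $y_i$. Hence the $z_i$ are
distinct, the set $S=\{y_1,z_1,\dots,y_k,z_k,y_{k+1}\}$ has $2k+1$ nodes, and
\begin{equation}
\label{eq:triangles}
  y_i\to y_j\to z_i\to y_i\qquad\text{for all }1\le i<j\le k+1.
\end{equation}

Let $Z$ be a feedback vertex set of $T[S]$. If $Z$ meets all $k$ pairs
$\{y_i,z_i\}$, then $|Z|\ge k$. Otherwise, let $\{y_i,z_i\}$ be the first pair
that it misses. Then $Z$ meets the $i-1$ earlier pairs, and
by~\eqref{eq:triangles} it contains $y_{i+1},\dots,y_{k+1}$. So again
$|Z|\ge(i-1)+(k+1-i)=k$. Thus $T[S]\in\T_{2k+1}$, a contradiction.
\end{proof}

\section{A dynamic programming algorithm for
\texorpdfstring{$\T_{2k+1}$}{T(2k+1)}-free tournaments}
\label{sec:dp}

\subsection{Algorithm description}

Feedback vertex sets are the complements of transitive sets, so we look for a
heaviest transitive set. Algorithm~\ref{alg:exact} tries each node as the first
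one and continues among its out-neighbors.

\begin{algorithm}[H]
\caption{A heaviest transitive subset of a node set $A$ in $(T,w)$}
\label{alg:exact}
\begin{algorithmic}[1]
\Function{Best}{$A$}
  \If{$A=\emptyset$} \Return $\emptyset$ \EndIf
  \If{no answer is stored for $A$}
    \State store for $A$ a heaviest of the sets
      $\{v\}\cup\textsc{Best}(A\cap N^+(v))$ with $v\in A$\label{line:expand}
  \EndIf
  \State \Return the answer stored for $A$
\EndFunction
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm analysis}

Our run times count an addition, subtraction or comparison of weights as one
step. Once denominators are cleared, every weight computed in this paper is an
integer between $0$ and $w(V(T))$, so the bit complexity is polynomial too.

\begin{reexact}
Fix $k\ge1$. If $T$ is $\T_{2k+1}$-free, then $\textsc{Best}(V(T))$ runs in time
$O(n^{k+2})$, and the complement of its output is a minimum-weight feedback
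vertex set of $(T,w)$.
\end{reexact}

\begin{proof}
The nonempty transitive subsets of $A$ are exactly the sets $\{v\}\cup U$, where
$v\in A$ and $U$ is a transitive subset of the smaller set $A\cap N^+(v)$. As
weights are nonnegative, induction on $|A|$ shows that $\textsc{Best}(A)$ is a
heaviest transitive subset of $A$.

Every argument of a call has the form $C(X)$ with $X$ transitive. Indeed,
$V(T)=C(\emptyset)$, and if $X$ is transitive and $v\in C(X)$, then $X\cup\{v\}$
is transitive and $C(X)\cap N^+(v)=C(X\cup\{v\})$. By
Theorem~\ref{thm:structure}, there are at most $\sum_{j\le k}\binom nj=O(n^k)$
different arguments. Line~\ref{line:expand} is executed at most once for each of
them, and makes at most $n$ calls. If answers are stored in a binary trie indexed
by incidence vectors, then forming an argument, looking it up and weighing the
answer take time $O(n)$ per call.
\end{proof}

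\section{A deterministic \texorpdfstring{$(2+\e)$}{(2+epsilon)}-approximation
algorithm}
\label{sec:approx}

Algorithm~\ref{alg:approx} lowers weights until the nodes of positive weight
induce a $\T_{2k+1}$-free tournament. To obtain factor $2+\e$, run it with
$k=\lceil1/\e\rceil$.

\begin{algorithm}[H]
\caption{A $(2+1/k)$-approximate feedback vertex set of $(T,w)$}
\label{alg:approx}
\begin{algorithmic}[1]
\State $\tw\gets w$
\For{each $S\subseteq V(T)$ with $T[S]\in\T_{2k+1}$, in any fixed order}
  \State $\delta_S\gets\min_{v\in S}\tw(v)$
  \State decrease $\tw(v)$ by $\delta_S$ for every $v\in S$
\EndFor
\State $R\gets\{v\in V(T):\tw(v)>0\}$
\State $U\gets\textsc{Best}(R)$, computed in $(T[R],\tw)$
\State \Return $F=V(T)\setminus U$
\end{algorithmic}
\end{algorithm}

\begin{remain}
Fix $k\ge1$. Algorithm~\ref{alg:approx} runs in time $O(n^{2k+1})$, and its
output $F$ is a feedback vertex set of $T$ with $w(F)\le(2+1/k)\,\mfvs(T,w)$.
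\end{remain}

\begin{proof}
The weights $\tw$ never increase and stay nonnegative, and each processed set $S$
is left with a node of weight zero. So $T[R]$ is $\T_{2k+1}$-free, and
Theorem~\ref{thm:exact} applies to it. The loop tests $O(n^{2k+1})$ sets in
constant time each, and $k+2\le2k+1$, which gives the run time. As $U$ is
transitive, $F$ is a feedback vertex set.

Let $\tw$ denote the final weights, and let $Z$ be an optimal solution for
$(T,w)$. The set $R\setminus Z$ is transitive, so $\tw(U)\ge\tw(R\setminus Z)$.
Since $\tw$ vanishes outside $R$, this means $\tw(F)\le\tw(Z)$. Moreover, every
processed set $S$ has $|F\cap S|\le2k+1$ and $|Z\cap S|\ge k$. Therefore
\[
  w(F)=\tw(F)+\sum_S\delta_S|F\cap S|
  \le\frac{2k+1}{k}\Bigl(\tw(Z)+\sum_S\delta_S|Z\cap S|\Bigr)
  =\Bigl(2+\frac1k\Bigr)w(Z).\qedhere
\]
\end{proof}

This completes the proof of the main theorem. For the corollary we follow
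Ghorbani and Mnich~\cite{GMa,GMb} and complete the digraph to a tournament. We
derive the completion from a classical fact of Bang-Jensen and Huang~\cite{BH}:
\emph{if a quasi-transitive digraph on at least two nodes is strongly connected,
then the complement of its underlying graph is disconnected.}

\begin{proof}[Proof of Corollary~\ref{cor:quasi}]
First run the loop of Algorithm~\ref{alg:approx} over the node sets $S$ of all
$2$-cycles, and move the nodes of weight zero into the solution. Any two feedback
vertex sets $F,Z$ satisfy $|F\cap S|\le2|Z\cap S|$ for these sets, so by the
calculation above it suffices to approximate the remaining instance. Its digraph
$D$ is quasi-transitive and has no $2$-cycles.

We extend $D$ recursively to a tournament $T$ with the same directed triangles.
Assume that $D$ has at least two nodes. If $D$ is not strongly connected, split
its nodes into two nonempty parts with no arc from the second to the first, and
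add all missing arcs from the first to the second. Otherwise, take as parts the
components of the complement of the underlying graph. Here a node $z$ outside a
part $P$ is adjacent to all of $P$, and quasi-transitivity forbids $x\to z\to y$
for nonadjacent $x,y\in P$. So in both cases, the arcs between a part and any one
node outside it all have the same direction. Now extend each part recursively.
No directed triangle of $T$ has exactly two nodes in one part. Those inside a
part belong to $D$ by induction. Those meeting three parts occur only in the
second case, where no arcs were added between parts.

In a quasi-transitive digraph, a directed cycle of length at least four has a
chord, which yields a shorter directed cycle among its nodes. Hence in both $D$
and $T$ the feedback vertex sets are the sets meeting all directed triangles. The
two instances thus have the same solutions, and we apply Theorem~\ref{thm:main}
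to $T$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Factor $2+\e$ needs only a local-ratio pass and a recursion that stores its
answers. The one structural fact required is Theorem~\ref{thm:structure}, and it
enters only in the analysis of the run time.

\paragraph{Remarks.}
\textbf{1.} The total run time can be reduced to $O(n^{k+2})$. Call
$\{y_1,z_1,\dots,y_k,z_k,y_{k+1}\}$ a \emph{ladder} if these nodes are distinct,
$y_i\to y_j$ for $i<j$, and $y_i$ is the only out-neighbor of $z_i$ among
$y_1,\dots,y_{k+1}$. The proof of Theorem~\ref{thm:structure} shows that ladders
induce members of $\T_{2k+1}$, and it uses only the absence of ladders. So it
suffices to lower weights on ladders. Go once through the transitive sets of size
$k+1$. As long as the current set is the set of $y$-nodes of a ladder whose
weights are all positive, lower the weights on that ladder. A search takes time
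$O(n)$, since the $z_i$ can be chosen independently. One search fails per
transitive set, and at most $n$ succeed overall, because each success brings a
new weight to zero.

\smallskip
\textbf{2.} Excluding only those subtournaments that need at least half of their
nodes deleted, as factor~$2$ would suggest, does not make
Algorithm~\ref{alg:exact} polynomial. Take disjoint transitive sets
$Y=\{y_1,\dots,y_m\}$ and $Z=\{z_1,\dots,z_m\}$, with $z_i\to y_i$ for all $i$
and $y_j\to z_i$ for $j\ne i$. The $2^m$ sets $C(X)$ with $X\subseteq Y$ are
distinct. Yet every nonempty node set $S$ has a transitive subset of size greater
than $|S|/2$. This is clear unless $|S\cap Y|=|S\cap Z|$. In that case add to
$S\cap Y$ a node $z_i\in S$ with $y_i\notin S$ or, if there is none, the partner
$z_i$ of the last node $y_i$ of $S\cap Y$.

\paragraph{Open question.}
Does the deterministic $2$-approximation of Modak and Saurabh~\cite{MS} have a
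proof of comparable length?

\end{document}
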